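# The Sum Capacity of Overloaded CDMA Beyond Independent Signatures

Claude

*Autonomous unpublished manuscript*

**Abstract**

This paper concerns the sum capacity of large overloaded synchronous CDMA systems. The general lower bound of Alishahi *et al.* and the formula of Tanaka, Guo and Verdú both rest on signature matrices with independent entries. We prove a single-letter lower bound that, in Gaussian noise, is strictly larger at every overloading factor, Signal-to-Noise Ratio (SNR) and input distribution. It is achieved by binary signatures in the real case and by quaternary signatures in the complex case, and it remains valid for any noise with the same covariance. We also prove the replica formula for rotationally invariant matrices, for every bounded spectrum and every SNR. It follows that no such ensemble outperforms our construction. For uniform binary inputs, we give an upper bound over all real matrices that matches the lower bound up to a fifth-order term at low SNR or high load. Finally, an example shows that the new bound need not equal the capacity when the inputs may be biased.

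## I. INTRODUCTION

When a CDMA system has more users than chips, the signatures cannot be orthogonal. For Gaussian inputs, Welch Bound Equality (WBE) sequences are optimal [3]. For finite input alphabets, the best signatures are not known.

Alishahi *et al.* [1], extending the binary results of [2], gave a lower bound on the sum capacity for arbitrary alphabets [1, Theorem 21]. They evaluated it for Gaussian noise and large systems [1, Corollary 5 and Theorem 24]. Their bound estimates the mutual information averaged over matrices with i.i.d. entries. The limit of this average was predicted in [4], [5] and, for real systems, proved in [6], [7]; it does not depend on the law of the zero-mean entries [8]. To our knowledge, it is the best general rigorous lower bound for large systems. Going past it requires dependent entries.

For rotationally invariant matrices, the replica method predicts the mutual information [9], [10]. Kitagawa and Tanaka [11] deduced from this prediction that random WBE sequences are the best such ensemble. The prediction has been proved for matrices with an i.i.d. Gaussian factor [12] and for sufficiently narrow spectra, which amounts to low SNR [13]. Related spin glasses without a transmitted vector are treated in [14] at high temperature and in [15] at all temperatures. Moreover, rotationally invariant matrices do not take their entries from a finite alphabet.

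In the present paper, we achieve the value predicted in [11] with $\pm1$ signatures, and we prove the general prediction with no restriction on the SNR. Several ingredients come from earlier work. Our matrices are a randomized iteration of Diţă's generalized Kronecker product [16]. Adding one measurement at a time, with a conditional central limit theorem, follows [6], [17]. The path in Lemma 3 is a discrete form of adaptive interpolation [18], or of a Hamilton–Jacobi characteristic [19].

Section II gives the definitions. Section III contains the lower bound, Section IV treats rotationally invariant matrices, and Section V gives upper bounds for arbitrary matrices. Section VI summarizes the results and states what remains open. The proofs are in the appendices.

## II. PRELIMINARIES

### *A. Channel Model and Sum Capacity*

Let $\mathbb F=\mathbb R$, $d=1$, $\Omega=\{\pm1\}$ for real systems, and $\mathbb F=\mathbb C$, $d=2$, $\Omega=\{\pm1,\pm j\}$ for complex systems. With $n$ users and $m$ chips, the channel is

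$$Y=\tfrac1{\sqrt m}\mathbf AX+N,\qquad \mathbf A=r\mathbf B,\quad r>0,\quad \mathbf B\in\mathcal S^{m\times n},\quad X\in\mathcal I^n .$$

The entries of $N$ are i.i.d., with zero mean and identity covariance as vectors in $\mathbb R^d$. We write $Z$ for Gaussian noise of this kind. In the normalization of [1], the power constraint is $\mathbb E|\mathbf AX|^2/m\le 2n\eta$. The sum capacity $C(m,n,\mathcal I,\mathcal S,\eta)$ is the supremum of $\mathbb I(X;Y)$ over $r$, $\mathbf B$ and independent inputs that satisfy this constraint. Logarithms are natural. We put

$$\beta=n/m>1,\qquad \alpha=1/\beta,\qquad \lambda=2\beta\eta .$$

Let $p$ be a nondegenerate law on $\mathcal I$ with finite variance. Let $X_0$ have this law, shifted and scaled to zero mean and unit variance, and set $I_p(\rho)=\mathbb I(X_0;\sqrt\rho X_0+Z)$. For $\mathbf G\succeq0$ and $X$ with i.i.d. entries distributed as $X_0$, set

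$$\mathbb I(\mathbf G)=\mathbb I(X;\mathbf G^{1/2}X+Z).$$

Thus $\mathbb I(X;\mathbf MX+Z)=\mathbb I(\mathbf M^*\mathbf M)$ for every matrix $\mathbf M$.

### *B. The Known Formula for Independent Signatures*

For Gaussian noise and i.i.d. zero-mean signatures, the per-user formula of [4], [5] is

$$R^{\rm iid}_p=\min_{u>0}\Big\{I_p(\lambda u)+\frac d2\Big(\alpha\log\frac\alpha u-\alpha+u\Big)\Big\}.\tag1$$

### *C. A Functional of the Spectrum*

For a compactly supported law $\mu$ on $[0,\infty)$, define

$$\Phi(\mu)=\inf_\nu\Big\{I_p(\bar\nu)+\frac d2\,\mathbb D(\mu\|\nu)\Big\}.\tag2$$

Here $\nu$ ranges over laws on $[0,\infty)$ with finite mean $\bar\nu$, and $\mathbb D$ is the Kullback–Leibler distance. For $\gamma>0$, also define $\phi$ and $\rho_\gamma$ by

$$\phi(\rho,\gamma)=I_p(\rho)+\frac d2\int\log\frac{\gamma+x}{\gamma+\rho}\,\mu(dx),\qquad \frac1{\gamma+\rho_\gamma}=\int\frac{\mu(dx)}{\gamma+x}.$$

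*Lemma 1 (Equivalent Forms of $\Phi$):*

$$\Phi(\mu)=\inf_{\rho\ge0}\,\sup_{\gamma\ge d}\phi(\rho,\gamma)=\inf_{\gamma\ge d}\phi(\rho_\gamma,\gamma).$$

In particular, $\Phi$ is $\frac12$-Lipschitz in the Wasserstein distance $W_1$.

The proof is given in Appendix A.

For the WBE spectrum $\mu=\alpha\delta_\lambda+(1-\alpha)\delta_0$, moving to $0$ all the mass of $\nu$ that is not at $\lambda$ increases neither term of (2). Hence $\Phi(\mu)$ equals

$$R_p=\min_{0<u<1}\Big\{I_p(\lambda u)+\frac d2\,\mathbb D(\alpha\|u)\Big\},\tag3$$

where $\mathbb D(\alpha\|u)=\alpha\log\frac\alpha u+(1-\alpha)\log\frac{1-\alpha}{1-u}$.

## III. SUM CAPACITY LOWER BOUND

### *A. The Main Theorem*

*Theorem 1 (General Lower Bound for the Sum Capacity):* Suppose that $\mathcal S$ contains a nonzero multiple of $\Omega$. For every noise law as in Section II-A, every $\beta>1$ and every $\eta>0$,

$$\liminf_{\substack{m,n\to\infty\\ n/m\to\beta}}\frac1nC(m,n,\mathcal I,\mathcal S,\eta)\ \ge\ \sup_pR_p .$$

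The inputs need not have zero mean.

*Corollary 1 (Strict Improvement on Independent Signatures):* $R_p>R_p^{\rm iid}$ for all $p$, $\beta>1$ and $\eta>0$.

The proofs are given in Appendix C.

*Remark 1:* The comparison with [1] and [4]–[8] is for Gaussian noise and large systems. For finite sizes, other noise laws, or alphabets such as $\mathcal S=\{0,1\}$, we do not claim to dominate [1, Theorem 21].

### *B. Constructing the Signature Matrices*

Let $(h_{il})$ be a Hadamard matrix of order $L$ whose first row consists of ones. We construct random unitary matrices $\mathbf U_k$ of order $n_k=L^k$, whose rows are labeled *used* or *spare*. Start from $\mathbf U_0=[1]$, with one spare row.

To form $\mathbf U_{k+1}$, take $L$ independent copies of $\mathbf U_k$. In each copy, list the spare rows first, in uniformly random order. Let $u_t^{(l)}$ be row $t$ of copy $l$, and let $\epsilon_{tl}$ be independent and uniform on $\Omega$. Row $(t,i)$ of $\mathbf U_{k+1}$ is

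$$\frac1{\sqrt L}\big(h_{i1}\epsilon_{t1}u_t^{(1)},\ \dots,\ h_{iL}\epsilon_{tL}u_t^{(L)}\big).\tag4$$

This row is used if row $t$ was used or if $i=1$.

The entries of $\sqrt{n_k}\,\mathbf U_k$ lie in $\Omega$, and the fraction of spare rows is $(1-1/L)^k$. We stop at the last step $T$ at which the fraction of used rows is below $\alpha$. The used rows of $\mathbf U_T$ form the basic signature matrix.

## IV. ROTATIONALLY INVARIANT SIGNATURE MATRICES

*Theorem 2 (The Replica Formula at Every SNR):* Let $\mathbf\Lambda$ be an $n\times n$ diagonal matrix with entries in $[0,a]$ and empirical law $\mu_n$.

(a) For every unitary $\mathbf U$ over $\mathbb F$ and a uniformly random permutation matrix $\mathbf\Pi$,

$$\frac1n\,\mathbb E\,\mathbb I(\mathbf U^*\mathbf\Pi^T\mathbf\Lambda\mathbf\Pi\mathbf U)\le\Phi(\mu_n)+\frac a{4\sqrt n}.$$

(b) If $\mathbf U$ is Haar distributed, $a$ is fixed and $\mu_n\to\mu$ weakly, then

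$$\frac1n\,\mathbb E\,\mathbb I(\mathbf U^*\mathbf\Lambda\mathbf U)\to\Phi(\mu).$$

*Corollary 2 (Optimality Among Invariant Ensembles):* Let the noise be Gaussian and the inputs i.i.d. copies of $X_0$. Suppose that $\mathbf A^*\mathbf A/m$ is distributed as $\mathbf U^*\mathbf\Pi^T\mathbf\Lambda\mathbf\Pi\mathbf U$, where $\mathbf U$, $\mathbf\Pi$ and $\mathbf\Lambda$ are independent, $\mathbf U$ is unitary and $\mathbf\Pi$ is a uniform permutation. If the power constraint holds on average, then

$$\frac1n\,\mathbb I(X;Y\mid\mathbf A)\le R_p+\frac\lambda{4\sqrt n}.$$

Haar-distributed WBE matrices attain $R_p$ in the limit.

The proofs are given in Appendix D. The corollary covers all rotationally invariant ensembles, as well as randomly selected rows of any Hadamard or Fourier matrix. It confirms the prediction of [11].

*Remark 2:* Let $d=1$, let $\mu$ be nondegenerate with R-transform $\mathsf R$, and put $E=1/(\gamma+\rho_\gamma)$. Then $\rho_\gamma=\mathsf R(-E)$ and

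$$\phi(\rho_\gamma,\gamma)=I_p(\rho_\gamma)+\tfrac12\int_0^E\mathsf R(-t)\,dt-\tfrac12\rho_\gamma E .$$

The derivative in $\gamma$ has the sign of $2I_p'(\rho_\gamma)-E$. So $\Phi(\mu)$ is the least value of the replica potential over its fixed points, which is the form conjectured in [9], [10], [12].

## V. UPPER BOUND FOR ARBITRARY MATRICES

In this section the system is real, the noise is Gaussian, and $\mathcal I=\{\pm1\}$. The relevant small parameter is

$$z=\frac{\alpha\lambda}{1+\lambda}=\frac{2\eta}{1+2\beta\eta}\le\min\Big\{2\eta,\frac1\beta\Big\}.$$

*Theorem 3 (Matching Bounds for Uniform Binary Inputs):* Let $p$ be uniform.

(a) For all $m<n$ and every real matrix that satisfies the power constraint,

$$\frac1n\mathbb I(X;Y)\le\frac\alpha2\log(1+\lambda)-\frac{z^4}{12+32z}.$$

(b) There is an absolute constant $c$ such that, for all $\beta>1$ and $\eta>0$,

$$R_p\ge\min\Big\{\log2,\ \frac\alpha2\log(1+\lambda)-\frac{z^4}{12}\Big\}-cz^5 .$$

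The proof is given in Appendix E.

Trivially $\mathbb I(X;Y)\le n\log2$. Hence, for uniform inputs and large systems, the best rate per user over all real matrices is

$$\min\Big\{\log2,\ \frac\alpha2\log(1+\lambda)-\frac{z^4}{12}\Big\}+O(z^5),$$

and $\pm1$ matrices achieve it. By contrast, $R^{\rm iid}_p\le\frac\alpha2\log(1+\lambda)-\frac{1-\alpha}4z^2$ (Appendix E).

It is natural to ask whether Theorem 1 holds with equality. The next example shows that it does not in general.

*Example 1 (Biased Binary Inputs):* Let $\beta=2$, let $m$ be a Hadamard order, and let $\eta\to0$. Then

$$\frac1nC(m,2m,\{\pm1\},\{\pm1\},\eta)\ge\frac14\log(1+\lambda)-O(\lambda^6),$$

whereas $\sup_pR_p\le\frac14\log(1+\lambda)-c'\lambda^4$ for a constant $c'>0$. By Theorem 3(a), uniform inputs do not achieve the sum capacity here either.

The derivation is given in Appendix F.

## VI. SUMMARY, CONCLUSION, AND FUTURE WORK

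Binary signatures achieve the rate (3), which strictly exceeds the rate of independent signatures at every load $\beta>1$ and every SNR. This rate is exactly optimal among rotationally invariant ensembles, whose mutual information is given by (2). For uniform binary inputs, it is optimal among all real matrices up to $O(z^5)$.

We have not determined the sum capacity exactly. Example 1 shows that it is not $\sup_pR_p$ in general. We expect that $R_p$ is exactly optimal among all matrices when the binary inputs are required to be uniform, but this remains open.

## APPENDIX

### *A. Standard Facts and Proof of Lemma 1*

We use the following facts.

**(F1)** Observations with independent Gaussian noises are jointly equivalent to one observation whose Gram matrix is the sum of theirs. The function $\mathbb I(\mathbf G)$ is concave, with gradient $\frac12\mathbb E[VV^*]$, where $V=X-\mathbb E[X|Y]$ [20], [21]. Hence it is increasing and $\frac12$-Lipschitz in the trace norm. Comparison with the linear estimator gives $I_p'(\rho)\le\frac d{2(d+\rho)}$.

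**(F2)** Suppose that $S$ is observed through $\sqrt b\,S+Z$, together with side information that does not depend on $b$. Its conditional covariance $\mathbf C_b$, as a real vector, satisfies $\frac d{db}\mathbb E\mathbf C_b=-\mathbb E\mathbf C_b^2$ [21]. So the conditional covariance $\mathbf C'_b$ of any subvector $S'$ satisfies

$$\int_0^\infty\mathbb E\|\mathbf C'_b\|_F^2\,db\le\mathbb E|S'|^2 .$$

**(F3)** If $S\in\mathbb F$ has minimum mean square error (MMSE) $dq$ given $\mathcal F$, then $\mathbb I(S;\sqrt yS+Z\mid\mathcal F)\le\frac d2\log(1+yq)$. This is the maximum entropy property of the Gaussian law.

**(F4)** Let $W,W'\in\mathbb F^n$ have second moments $O(n)$. The differential entropies of $W+Z$ and $W'+Z$ differ by $O\big((n\,\mathbb E|W-W'|^2)^{1/2}\big)$ [22].

*Proof of Lemma 1:* Jensen's inequality gives

$$\mathbb D(\mu\|\nu)\ge\int\log(\gamma+x)\,d\mu-\log(\gamma+\bar\nu).$$

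So $\Phi(\mu)$ is at least the second expression.

To compare the second expression with the third, note that $\rho_\gamma$ is continuous and tends to $\bar\mu$ as $\gamma\to\infty$. There are three cases.

- If $\rho\le\rho_d$, then $\phi(\rho,d)\ge\phi(\rho_d,d)$, because $\phi(\cdot,d)$ is nonincreasing by (F1).
- If $\rho_d<\rho<\bar\mu$, then $\rho=\rho_\gamma$ for some $\gamma>d$.
- If $\rho\ge\bar\mu$, then $\sup_\gamma\phi(\rho,\gamma)\ge I_p(\rho)\ge I_p(\bar\mu)=\lim_{\gamma\to\infty}\phi(\rho_\gamma,\gamma)$.

So the second expression is at least the third.

Finally, $\nu(dx)=\frac{\gamma+\rho_\gamma}{\gamma+x}\mu(dx)$ is a probability law with mean $\rho_\gamma$, and it gives the value $\phi(\rho_\gamma,\gamma)$ in (2). So the third expression is at least $\Phi(\mu)$.

The Lipschitz property holds because $\frac d2\log(\gamma+x)$ is $\frac12$-Lipschitz in $x\ge0$ when $\gamma\ge d$. □

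By (F4), $\mathbb I(\mathbf G)/n$ is continuous under $L^2$ approximation of $X_0$, uniformly in $n$ and in $\|\mathbf G\|\le a$. By Lemma 1, so is $\Phi(\mu)$. We may therefore assume that $X_0$ is bounded when proving (7) below and Theorem 2.

### *B. Two Lemmas*

The first lemma shows that (F3) is nearly an equality for a chip with fresh random signs.

*Lemma 2 (The Gain from One Chip):* Let $V\in\mathbb F^L$ satisfy $\mathbb E[V|\mathcal F]=0$ and $\mathbb E|V_l|^4\le K$ for all $l$. Let $\mathbf C$ be its real conditional covariance. Let $\epsilon$ be uniform on $\Omega^L$ and independent of $(V,\mathcal F)$. For $0\le y\le a$ and $0\le q\le1$, put

$$W=\sqrt{\frac yL}\sum_l\epsilon_lV_l,\qquad \theta=\mathbb E\Big|\frac{|V|^2}L-dq\Big|+\frac{(\mathbb E\|\mathbf C\|_F^2)^{1/2}}L+\frac1L .$$

For every $\varepsilon>0$ there is a constant $c_\varepsilon$, depending only on $\varepsilon$, $K$ and $a$, such that

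$$\mathbb I(V;W+Z\mid\mathcal F,\epsilon)\ge\frac d2\log(1+yq)-\varepsilon-c_\varepsilon\theta .$$

*Proof:* For fixed $v\in\mathbb F^L$ and $\xi\in\mathbb F$, a Taylor expansion of each factor gives

$$\mathbb E_\epsilon\exp\Big(j\operatorname{Re}\Big[\bar\xi\sqrt{y/L}\sum_l\epsilon_lv_l\Big]\Big)=e^{-y|\xi|^2|v|^2/(2dL)}+O\Big(\frac{|\xi|^4}{L^2}\sum_l|v_l|^4\Big).$$

Let $\varphi$ be the characteristic function of $W$ given $(\mathcal F,\epsilon)$, and let $\varphi_0(\xi)=e^{-yq|\xi|^2/2}$. Let $V'$ be a conditionally independent copy of $V$ given $\mathcal F$, so that $\mathbb E(\operatorname{Re}\langle V,V'\rangle)^2=\mathbb E\|\mathbf C\|_F^2$.

Taking $v=V$ and $v=V-V'$ shows that $\mathbb E\varphi-\varphi_0$ and $\mathbb E|\varphi|^2-\varphi_0^2$ are both $O((1+|\xi|^4)\theta)$. Hence so is $\mathbb E|\varphi-\varphi_0|^2$.

Let $g$ be the conditional density of $Y=W+Z$, and let $g_0$ be the density of $\mathcal N(0,(1+yq)\mathbf I_d)$. The noise multiplies both characteristic functions by $e^{-|\xi|^2/2}$. Parseval's identity therefore gives $\mathbb E\|g-g_0\|_2^2=O(\theta)$.

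We also have $g\le1$, $1/g_0(x)=O(e^{|x|^2/2})$ and $\mathbb E|Y|^4=O(1)$. Use $\log t\le t-1$ on the ball $|x|\le M$, and these bounds outside it. For $M\ge1$,

$$\mathbb E\,\mathbb D(g\|g_0)=O\big(e^{M^2/2}\sqrt\theta+M^{-2}\big).$$

Finally, $\mathbb E|Y|^2=d(1+yq)+O(\theta)$. The mutual information thus equals

$$\frac d2\log(1+yq)-\mathbb E\,\mathbb D(g\|g_0)+O(\theta).$$

Choose $M$ large and use $\sqrt\theta\le t+\theta/t$ with $t$ small. □

The second lemma adds up such gains.

*Lemma 3 (Interpolation):* Let $L_0,\dots,L_{T-1}\ge L\ge2$ and $a_0\ge\dots\ge a_{T-1}\ge\tau>0$. Put

$$s_k=\prod_{i<k}\Big(1-\frac1{L_i}\Big),\qquad\pi_k=\frac{s_k}{L_k},\qquad\mu=\sum_{k<T}\pi_k\delta_{a_k}+s_T\delta_0 .$$

Let $f_0=I_p,f_1,\dots,f_T$ be concave $C^1$ functions on $[0,\infty)$ with $0\le f_k'\le\frac12$, and put $q_k=2f_k'/(ds_k)$. Suppose that, for $0\le b\le a_k$,

$$f_{k+1}(b)-f_k(b)\ge\pi_k\Big[\frac d2\log\big(1+(a_k-b)q_k(b)\big)-e_k(b)\Big],\tag5$$

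where $e_k\ge0$ and $\int_0^{a_k}e_k\le e$. Then

$$f_T(0)\ge\Phi(\mu)-\frac\tau2-\frac d{2L}-\frac e{\tau s_T}.$$

*Proof:* For $b_T\in[0,\tau]$, define recursively backwards

$$r_k=\frac1{1+(a_k-b_{k+1})q_k(b_{k+1})},\qquad b_k=\Big(1-\frac{r_k}{L_k}\Big)b_{k+1}+\frac{r_k}{L_k}a_k .$$

By induction, $b_{k+1}\le b_k\le a_k$ and $0<r_k\le1$. Concavity gives

$$f_k(b_{k+1})\ge f_k(b_k)-(b_k-b_{k+1})f_k'(b_{k+1})=f_k(b_k)-\frac d2\pi_k(1-r_k).$$

Combining this with (5) and summing over $k$,

$$f_T(b_T)\ge I_p(b_0)+\frac d2\sum_k\pi_k(r_k-1-\log r_k)-\sum_k\pi_ke_k(b_{k+1}).\tag6$$

Consider an experiment that visits $k=0,1,\dots,T-1$ in order. At step $k$ it stops with probability $1/L_k$ and outputs $a_k$. If it never stops, it outputs $0$. Its output has law $\mu$.

Let $\nu$ be the output law when the stopping probabilities are $r_k/L_k$ instead. The recursion shows that $b_0\ge\bar\nu$. The chain rule and data processing give

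$$\mathbb D(\mu\|\nu)\le\sum_ks_k\,\mathbb D\Big(\frac1{L_k}\Big\|\frac{r_k}{L_k}\Big)\le\sum_k\pi_k\Big(r_k-1-\log r_k+\frac1{L_k}\Big).$$

The last step uses $\log\frac{1-1/L_k}{1-r_k/L_k}\le\frac{r_k-1}{L_k}$. Hence the first two terms on the right of (6) add up to at least $\Phi(\mu)-d/(2L)$.

It remains to control the errors. Since $q_k$ is nonincreasing, all difference quotients of the map $b_{k+1}\mapsto(a_k-b_{k+1})r_k$ are at least $-1$. Those of $b_{k+1}\mapsto b_k$ are therefore at least $1-1/L_k$, and those of $b_T\mapsto b_{k+1}$ are at least $s_T$. Thus

$$\int_0^\tau e_k(b_{k+1})\,db_T\le e/s_T .$$

Average (6) over $b_T\in[0,\tau]$ and use $f_T(0)\ge f_T(b_T)-\tau/2$. □

### *C. Proof of Theorem 1 and Corollary 1*

*1) The basic matrix.* Let $\mathbf G_k(b)$ have eigenvalue $\lambda$ along the used rows of $\mathbf U_k$ and eigenvalue $b$ along its spare rows. Put $f_k(b)=\mathbb E\,\mathbb I(\mathbf G_k(b))/n_k$. We apply Lemma 3 with $L_k=L$ and $a_k=\lambda$. By (F1), $f_k$ has the required properties, and $dq_k(b)$ is the average MMSE of a spare coordinate of $\mathbf U_kX$.

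Fix $k$ and $b\le\lambda$. For $1\le t\le s_kn_k$, let $w_t$ be row $(t,1)$ in (4). Then

$$\mathbf G_{k+1}(b)=\bigoplus_l\mathbf G_k^{(l)}(b)+(\lambda-b)\sum_tw_t^*w_t .$$

Let $\mathcal F_0$ consist of the $L$ ordered copies and the observation belonging to the direct sum. Obtain $\mathcal F_t$ from $\mathcal F_{t-1}$ by adding the signs $(\epsilon_{tl})_l$ and the chip $\sqrt{\lambda-b}\,w_tX+Z_t$. Split $X$ into blocks $X^{(l)}$ and put

$$S_t=(u_t^{(l)}X^{(l)})_{l\le L},\qquad V_t=S_t-\mathbb E[S_t|\mathcal F_{t-1}],\qquad V_t^0=S_t-\mathbb E[S_t|\mathcal F_0].$$

The entries of $V_t$ and $V_t^0$ have fourth moments at most $16(\mathbb E|X_0|^4+3)$.

We have $w_tX=L^{-1/2}\sum_l\epsilon_{tl}S_{tl}$, and these signs are independent of $(S_t,\mathcal F_{t-1})$. The number of new chips is $\pi_kn_{k+1}$. So the chain rule and Lemma 2 give (5) with $e_k=\varepsilon+c_\varepsilon\operatorname{avg}_t\theta_t$, where $\theta_t$ is computed for $V_t$ and $q=q_k(b)$. We bound the terms of $\theta_t$ in turn.

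The entries of $V_t^0$ are i.i.d. Because the spare rows were ordered at random, each has second moment $dq_k(b)$. Hence

$$\mathbb E\big||V_t^0|^2/L-dq_k\big|=O(L^{-1/2}).$$

Put $\Delta_t=\mathbb E|V_t-V_t^0|^2/L=(\mathbb E|V_t^0|^2-\mathbb E|V_t|^2)/L$. By the Cauchy–Schwarz inequality,

$$\mathbb E\big||V_t|^2-|V_t^0|^2\big|/L\le2\sqrt{\Delta_t}.$$

Now $\sum_t\mathbb E|V_t^0|^2=2n_{k+1}f_k'$. Also $\sum_t\mathbb E|V_t|^2\ge2n_{k+1}f_{k+1}'$, because the new spare coordinates are among the coordinates of unitary transforms of the $S_t$, and further observations reduce the MMSE. Therefore $\operatorname{avg}_t\Delta_t\le2(f_k'-f_{k+1}')/s_k$.

Since $f_k(\lambda)=f_{k+1}(\lambda)=I_p(\lambda)$, (F1) gives

$$\int_0^\lambda\operatorname{avg}_t\Delta_t\,db\le\frac{2\,(f_{k+1}(0)-f_k(0))}{s_k}\le\frac\lambda L .$$

For the covariance term, note that $\mathcal F_{t-1}$ observes the old used rows and $w_1,\dots,w_{t-1}$ at SNR $\lambda$. It observes their orthogonal complement at SNR $b$. This complement contains the directions that define $S_t$, so (F2) gives $\int_0^\lambda\mathbb E\|\mathbf C\|_F^2\,db\le L$.

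Altogether, $\int_0^\lambda e_k\le\lambda\varepsilon+c_\varepsilon O(L^{-1/2})$, uniformly in $k$. Let $L\to\infty$ through powers of two, so that $s_T\to1-\alpha$. Then let $\varepsilon\to0$ and $\tau\to0$. Lemmas 3 and 1 yield $\liminf f_T(0)\ge R_p$.

Thus, for every $\varepsilon>0$, there is a matrix $\mathbf B_0\in\Omega^{m_0\times n_0}$ with

$$\frac{m_0}{n_0}<\alpha,\qquad \mathbb I\Big(\frac\lambda{n_0}\mathbf B_0^*\mathbf B_0\Big)\ge n_0(R_p-\varepsilon).\tag7$$

*2) Arbitrary sizes, means and noise.* After rescaling, assume that $\Omega\subseteq\mathcal S$. Let $K$ be the largest Hadamard order with $Kn_0\le n$. Paley's construction and the prime number theorem for progressions give $Kn_0/n\to1$. Let $\mathbf H'$ be a normalized Hadamard matrix $(h_{il})$ of order $K$ with its all-ones first row deleted.

For large $n$, the matrix $\mathbf H'\otimes\mathbf B_0$ fits inside an $m\times n$ matrix. Its rows sum to zero. Complete it with entries $\pm1$ to a matrix $\mathbf B$ whose row sums have modulus at most one. If $p$ has mean $\mu_p$ and variance $\sigma_p^2$, the power constraint holds with

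$$r^2=\frac{2n\eta}{n\sigma_p^2+|\mu_p|^2}.$$

Conditioning on the symbols of the added users and discarding the added chips can only reduce the mutual information. After subtracting means, we are left with blocks of chips $Y_2,\dots,Y_K$ and standardized input blocks $X^{(1)},\dots,X^{(K)}$. Form

$$\tilde Y_l=\frac1{\sqrt K}\sum_{i\ge2}h_{il}Y_i=r\sigma_p\sqrt{\frac Km}\,\mathbf B_0\Big(X^{(l)}-\frac1K\sum_{l'}X^{(l')}\Big)+\frac1{\sqrt K}\sum_{i\ge2}h_{il}N_i .$$

The law of large numbers and Lindeberg's central limit theorem show that, for every choice of $l=l(n)$,

$$(X^{(l)},\tilde Y_l)\to\big(X^{(1)},\ \sqrt{\lambda/n_0}\,\mathbf B_0X^{(1)}+Z\big)\quad\text{in law}.$$

Mutual information is lower semicontinuous under convergence in law. Since the input blocks are independent, $\mathbb I(X;Y)\ge\sum_l\mathbb I(X^{(l)};\tilde Y_l)$. Together with (7), this gives $\liminf C/n\ge R_p-\varepsilon$. □

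*3) Proof of Corollary 1.* Since $I_p'>0$, every minimizer in (3) satisfies $u<\alpha$. At this point, the objective in (3) exceeds the objective in (1) by

$$\frac d2\Big[(1-\alpha)\log\frac{1-\alpha}{1-u}+\alpha-u\Big].\tag8$$

This is positive for $u\ne\alpha$. □

### *D. Proof of Theorem 2 and Corollary 2*

Let $u_1,\dots,u_n$ be the rows of $\mathbf U$, and let $a_0\ge\dots\ge a_{n-1}$ be the entries of $\mathbf\Lambda$.

*1) Part (a).* Put $a(t)=a_{\lfloor nt\rfloor}$, and let $\xi_1,\dots,\xi_n$ be i.i.d. uniform on $[0,1)$. Give $u_i$ the eigenvalue $a(\xi_i)$ if $\xi_i\le t$, and the eigenvalue $b$ otherwise. Let $F(t,b)$ be the expected mutual information per user. This function is piecewise $C^1$.

Let $dq$ be the MMSE of $u_iX$ conditional on $\xi_i>t$, averaged over $i$. By (F1), (F3) and Jensen's inequality, for $b\le a(t)$,

$$\partial_bF=\frac d2(1-t)q,\qquad\partial_tF\le\frac d2\log\big(1+(a(t)-b)q\big).$$

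Fix $\gamma\ge d$ and define $b(t)$ by

$$\frac{1-t}{\gamma+b(t)}=\int_t^1\frac{ds}{\gamma+a(s)} .$$

Then $0\le b(t)\le a(t)$ and $b(0)=\rho_\gamma$, computed for $\mu_n$. With $r=(\gamma+b)/(\gamma+a)$, we have $(1-t)b'=-r(a-b)$. The inequality $\log(1+x)\le rx+r-1-\log r$ now gives

$$\frac d{dt}F(t,b(t))\le\frac d2(r-1-\log r)=\frac d2\cdot\frac d{dt}\Big[\int_0^t\log(\gamma+a(s))\,ds+(1-t)\log(\gamma+b(t))\Big].$$

Since $F(0,b)=I_p(b)$, integration gives $F(1,\cdot)\le\phi(\rho_\gamma,\gamma)$. By Lemma 1, $F(1,\cdot)\le\Phi(\mu_n)$.

The ranks of the $\xi_i$ form a uniform permutation. Replace each $a(\xi_i)$ by the entry of $\mathbf\Lambda$ of the same rank. By (F1), this changes $F(1,\cdot)$ by at most $\frac12\mathbb EW_1(\hat\mu_n,\mu_n)$, where $\hat\mu_n$ is the empirical law of the $a(\xi_i)$. Comparing distribution functions gives $\mathbb EW_1(\hat\mu_n,\mu_n)\le a/(2\sqrt n)$. □

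*2) Part (b).* The upper bound follows from part (a) and Lemma 1.

For the lower bound, fix $\tau>0$. Keep the eigenvalues $a_k$ with $k+1\le(1-\tau)n$ and $a_k\ge\tau$, say for $k<T$, and set the others to zero. This does not increase the mutual information, and it changes $\Phi$ by $O(\tau)$ for large $n$.

Let $\mathbf G_k(b)$ have eigenvalues $a_0,\dots,a_{k-1}$ along $u_1,\dots,u_k$, and eigenvalue $b$ along the other rows. Put $f_k(b)=\mathbb E\,\mathbb I(\mathbf G_k(b))/n$ and $L_k=n-k\ge\tau n$, so that $\pi_k=1/n$. By Haar invariance, $\mathbf G_{k+1}(b)$ has the law of

$$\mathbf G_k(b)+(a_k-b)w^*w,\qquad w=L_k^{-1/2}\sum_{l>k}\epsilon_lu_l ,$$

with independent uniform $\epsilon_l\in\Omega$.

Let $S=(u_lX)_{l>k}$, and let $V_b$ be its estimation error given $\mathbf U$ and the observation belonging to $\mathbf G_k(b)$. Lemma 2, applied to $V_b$, gives (5). The covariance term of $\theta$ is handled by (F2), as before. By Lemma 3, it therefore suffices to show that, uniformly in $k$,

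$$\int_0^a\mathbb E\big||V_b|^2-M(b)\big|\,db=o(n),\qquad M(b)=\mathbb E|V_b|^2=dL_kq_k(b).\tag9$$

Realize the observation of $S$ as the process $bS+B_b$, where $B$ is a Brownian motion. Let $J_b$ be the information density of $X$ and all observations up to time $b$, given $\mathbf U$. Girsanov's formula gives

$$J_{b+h}-J_b=\frac12\int_b^{b+h}|V_t|^2dt+\int_b^{b+h}\operatorname{Re}\langle V_t,dB_t\rangle.\tag{10}$$

We claim that $\operatorname{Var}J_b=O(n)$ for $b\le a+1$. Let $\mathbf M=\mathbf G_k(b)^{1/2}$, and let $x$ be an independent copy of $X$. Then $J_b$ has the law of

$$\frac12|\mathbf MX|^2+\operatorname{Re}\langle Z,\mathbf MX\rangle-\log\mathbb E_x\exp\Big(\operatorname{Re}\langle\mathbf MX+Z,\mathbf Mx\rangle-\frac12|\mathbf Mx|^2\Big).$$

We use three standard variance inequalities [23].

- This expression is $O(\sqrt n)$-Lipschitz in $Z$. The Gaussian Poincaré inequality gives a contribution $O(n)$.
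- Its mean over $Z$ is a difference of two convex functions of $X$, each with gradient $O(\sqrt n)$. For independent bounded coordinates, the Efron–Stein inequality bounds the variance of a convex function by a constant times its mean squared gradient. This contributes $O(n)$.
- Its mean over $(X,Z)$ is $\mathbb I(\mathbf G_k(b))$. By (F1), this is $O(\sqrt n)$-Lipschitz in $\mathbf U$ for the Frobenius norm. We may take $\det\mathbf U=1$, and the Poincaré constant of $SO(n)$ or $SU(n)$ is $O(1/n)$. This contributes $O(1)$.

The claim follows. The stochastic integral in (10) has variance at most $nh$. Hence, for $h\le1$, the average $h^{-1}\int_b^{b+h}|V_t|^2dt$ has standard deviation $O(\sqrt n/h)$.

For $b\le t\le b+h$, we also have

$$\mathbb E\big||V_t|^2-|V_b|^2\big|\le2\sqrt{n\,(M(b)-M(b+h))}.$$

Since $M$ is nonincreasing and at most $n$, we have $\int_0^a(M(b)-M(b+h))\,db\le nh$. The integral in (9) is therefore $O(\sqrt n/h+n\sqrt h)$. Taking $h=n^{-1/3}$ proves (9).

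Let $n\to\infty$, then $\varepsilon\to0$, and then $\tau\to0$ in Lemma 3. □

*3) Proof of Corollary 2.* The mean of $\mathbb I(\mathbf U^*\mathbf\Pi^T\mathbf\Lambda\mathbf\Pi\mathbf U)$ over $(\mathbf U,\mathbf\Pi)$ is a symmetric, concave and increasing function of the entries of $\mathbf\Lambda$. At most $m$ entries are nonzero, and their expected sum is at most $m\lambda$. By Jensen's inequality, the mean is largest when $m$ entries equal $\lambda$. Now apply Theorem 2. □

### *E. Proof of Theorem 3*

*1) Part (a).* Put $\mathbf M=\mathbf A/\sqrt m$. Whiten the output by setting

$$W=(\mathbf I+\mathbf M\mathbf M^T)^{-1/2}Y=\sum_iv_iX_i+\text{independent Gaussian noise}.$$

Let $g_1,\dots,g_m$ be the eigenvalues of $\mathbf M\mathbf M^T$, so that $\sum_ig_i\le m\lambda$. Let $K_{il}=\langle v_i,v_l\rangle$. Then $0\preceq\mathbf K\preceq\mathbf I$, $\operatorname{tr}\mathbf K=\sum_ig_i/(1+g_i)$, and

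$$\mathbb I(X;Y)=\frac12\sum_i\log(1+g_i)-\mathbb D(W\|Z).$$

Let $\mathcal J(W)=\mathbb E|\nabla\log f_W(W)+W|^2$, where $f_W$ is the density of $W$. De Bruijn's identity states that

$$\mathbb D(W\|Z)=\int_0^1\frac{\mathcal J(W_t)}{2t}\,dt,\qquad W_t=\sqrt tW+\sqrt{1-t}\,Z',\tag{11}$$

where $Z'$ is an independent standard Gaussian vector. Integration by parts shows that, for every polynomial vector field $\Psi$,

$$\mathcal J(W)\ge2\,\mathbb E\big[\langle W,\Psi\rangle-\operatorname{div}\Psi\big]-\mathbb E|\Psi|^2.\tag{12}$$

Put $\xi_i=\langle v_i,W\rangle$ and $H_i=\xi_i^3-3K_{ii}\xi_i$, and take $\Psi=-\sum_iw_iH_iv_i$ with $w_i\ge0$. The covariance matrix of $\xi$ is $\mathbf K$, and $\xi_i$ equals $\sum_lK_{il}X_l$ plus Gaussian noise. The fourth and sixth cumulants of $X_l$ are $-2$ and $16$, and its odd cumulants vanish. With $\Sigma_i=\sum_lK_{il}^4$, the moment–cumulant formula gives

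$$\mathbb E\big[\langle W,\Psi\rangle-\operatorname{div}\Psi\big]=2\sum_iw_i\Sigma_i,$$

$$\mathbb E[H_iH_k]=6K_{ik}^3-18K_{ik}\sum_lK_{il}^2K_{kl}^2+16\sum_lK_{il}^3K_{kl}^3 .$$

In $\mathbb E|\Psi|^2=\sum_{i,k}w_iw_kK_{ik}\mathbb E[H_iH_k]$, the middle term is nonpositive. Bound the first term using $2w_iw_k\le w_i^2+w_k^2$. Bound the last using $\mathbf K\preceq\mathbf I$ and $K_{il}^2\le K_{ii}$. This gives

$$\mathbb E|\Psi|^2\le\sum_iw_i^2(6+16K_{ii})\Sigma_i .$$

Choose $w_i=1/(3+8K_{ii})$ and use $\Sigma_i\ge K_{ii}^4$. Then (12) yields

$$\mathcal J(W)\ge\sum_i\frac{2K_{ii}^4}{3+8K_{ii}}.$$

The vector $W_t$ has the same form as $W$, with $t\mathbf K$ in place of $\mathbf K$. So (11) gives

$$\mathbb D(W\|Z)\ge\sum_i\psi(K_{ii}),\qquad\psi(x)=\frac{x^4}{12+32x}.$$

The function $\psi$ is convex, and $0\le\psi'(z)\le1/11$. Using its tangent at $z$,

$$\mathbb I(X;Y)\le\sum_{i\le m}\Big[\frac12\log(1+g_i)-\psi'(z)\frac{g_i}{1+g_i}\Big]+nz\psi'(z)-n\psi(z).$$

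The bracket is concave and increasing in $g_i$. The right side is therefore largest when every $g_i$ equals $\lambda$, where it equals $\frac m2\log(1+\lambda)-n\psi(z)$. □

*2) Part (b).* Since $R_p\ge0$, we may assume that $z$ is smaller than a suitable absolute constant. Let $u\le\alpha$ be a minimizer in (3), and put

$$\rho=\lambda u,\qquad y=\frac\rho{1+\rho},\qquad x=\frac yz,\qquad\Delta(\rho)=\frac12\log(1+\rho)-I_p(\rho).$$

Direct substitution gives the following identity, valid for every $u$ and every real input law:

$$I_p(\rho)+\frac12\mathbb D(\alpha\|u)=\frac\alpha2\log(1+\lambda)+\frac12\mathbb D(\alpha\|\alpha x)-\Delta(\rho).\tag{13}$$

We have $\mathbb D(\alpha\|\alpha x)\ge\alpha(x-1-\log x)\ge z(x-1-\log x)$. For uniform binary inputs, the expansion of $I_p$ at zero gives $\Delta=y^4/12+O(y^5)$. Fix $\rho_0>0$ so small that $\Delta\le y/16$ whenever $\rho\le\rho_0$.

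Suppose first that $\rho\le\rho_0$. We claim that the last two terms of (13) add up to at least $-z^4/12-O(z^5)$.

- For $x\le1$, this is immediate.
- For $1\le x\le2$, their sum is at least $\frac z8(x-1)^2-\frac54z^4(x-1)-\frac{z^4}{12}-O(z^5)$. The first two terms here add up to at least $-O(z^7)$.
- For $x\ge2$, we have $\frac z2(x-1-\log x)\ge y/16\ge\Delta$.

Suppose next that $\rho>\rho_0$. Then $\alpha\lambda>\rho_0$, so the smallness of $z$ forces $\lambda>1$ and $z\le\alpha\le2z$. The inequality $\log(1+t^2)\le t$ gives

$$\log2-I_p(\rho)=\mathbb E\log\big(1+e^{-2\rho-2\sqrt\rho Z}\big)\le e^{-\rho/2}.$$

If $\rho\ge10\log(1/z)$, it follows that $R_p\ge\log2-z^5$. Otherwise,

$$R_p\ge I_p(\rho_0)+\frac\alpha2\log\frac{\alpha\lambda}{e\rho}\ge\frac\alpha2\log(1+\lambda)+I_p(\rho_0)-O\Big(z\log\frac1z\Big).$$

For small $z$, this is at least $\frac\alpha2\log(1+\lambda)$. □

To obtain the bound on $R_p^{\rm iid}$ quoted in Section V, take the $u$ for which $x=1$. Then (13) is at most $\frac\alpha2\log(1+\lambda)$, and (8) equals

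$$\frac{1-\alpha}2\Big[\log(1-z)+\frac z{1-z}\Big]\ge\frac{1-\alpha}4z^2 .$$

### *F. Derivation of Example 1*

Take $\mathbf B=[\mathbf H,-\mathbf H]$ with $\mathbf H$ a Hadamard matrix, and choose $p$ with $p(1)p(-1)=1/6$. The rows of $\mathbf B$ sum to zero, so the bias costs no power.

The system splits into $m$ scalar channels of SNR $\lambda$. Each has as input the standardized difference $V$ of two user symbols. This variable takes the values $0,\pm\sqrt3$ with probabilities $\frac23,\frac16,\frac16$, so its first five moments are Gaussian.

With $y=\lambda/(1+\lambda)$, the gap to $\frac12\log(1+\lambda)$ is $\mathbb D(\sqrt yV+\sqrt{1-y}Z\,\|\,Z)$. It is at most the $\chi^2$ distance, which has the Hermite expansion

$$\sum_{k\ge6}\frac{y^k\,(\mathbb E\,He_k(V))^2}{k!}=O(\lambda^6).$$

Here we used the bound $|He_k(v)|=O(\sqrt{k!}\,e^{v^2/4})$. This proves the first claim.

For the second claim, take $x=1$ in (13). For every binary law $p$,

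$$R_p\le\frac14\log(1+\lambda)-\mathbb D(W\|Z),\qquad W=\sqrt zX_0+\sqrt{1-z}\,Z .$$

The cumulants of a standardized two-point law satisfy $\kappa_4=\kappa_3^2-2$. We apply (12) in two cases.

- If $\kappa_3^2\ge1$, the best multiple of $\Psi=W^2-1$ gives $\mathcal J(W)\ge\kappa_3^2z^3/(2+\kappa_3^2)\ge z^3/3$.
- If $\kappa_3^2\le1$, then $|\kappa_4|\ge1$ and $X_0$ is bounded by an absolute constant. The best multiple of $\Psi=W^3-3W$ gives $\mathcal J(W)\ge c''z^4$, with $c''>0$ absolute.

By (11), $\mathbb D(W\|Z)$ is at least a positive constant times $z^4$, uniformly in $p$. Since $z\sim\lambda/2$, the claim follows. □
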